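\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Hm}{{\dot H^{-1}}}
\DeclareMathOperator{\dv}{div}

\title{Exponential mixing and loss of regularity\\ from Margulis' expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that any mean-zero scalar on the two-dimensional torus can be mixed at an exponential rate by a divergence-free velocity field whose derivatives of all orders are bounded. The field is a sequence of randomly translated shears. With probability at least $1/4$, such a shear acts on the difference of two given points as a linear automorphism of the torus, so the estimate reduces to the elementary inequality behind Margulis' expander graphs. We recover the theorems of Alberti, Crippa and Mazzucato on the decay of the functional and geometric mixing scales, with no self-similarity assumption, and on the instantaneous loss of all fractional Sobolev regularity.
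\end{abstract}

\section*{Introduction}

Let $\T^2=\R^2/\Z^2$, let $u$ be a divergence-free velocity field, and let $\rho$ solve
\begin{equation}\label{e:cont}
\partial_t\rho+\dv(u\rho)=0,\qquad \rho(0,\cdot)=\bar\rho ,
\end{equation}
where $\bar\rho$ is real and has zero mean. We ask how fast $\rho(t)=\rho(t,\cdot)$ can become mixed when a Sobolev norm of $u$ stays bounded in time. As in \cite{acm}, we measure mixing in two ways, which go back to \cite{mmp,ltd} and to \cite{bressan} respectively.

\begin{definition}
A mean-zero function $\rho\in L^2(\T^2)$ has \emph{functional mixing scale}
\[
\|\rho\|_\Hm=\Big(\sum_{k\in\Z^2\setminus\{0\}}\frac{|\hat\rho(k)|^2}{4\pi^2|k|^2}\Big)^{1/2}
=\sup\Big\{\int\rho\varphi:\ \|\nabla\varphi\|_{L^2}\le1\Big\}.
\]
\end{definition}

\begin{definition}
Fix $\kappa\in(0,1/2)$. If $\rho$ takes only the values $\pm1$, its \emph{geometric mixing scale} $\varepsilon(\rho)$ is the infimum of the radii $r$ such that $\{\rho=1\}$ fills a fraction between $\kappa$ and $1-\kappa$ of every ball of radius $r$.
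\end{definition}

When $u$ is bounded in $W^{1,p}$ with $p>1$, these scales cannot decay faster than exponentially \cite{cdl,ikx,seis}. The exponential rate has been reached by several methods.
\begin{itemize}
\item[(a)] \emph{Cellular constructions.} Alberti, Crippa and Mazzucato \cite{acm} showed that a self-similar evolution with velocity bounded in $\dot W^{s,p}$ mixes in finite time if $s<1$, exponentially if $s=1$, and polynomially if $s>1$. They described the building blocks needed for $s=1$, including a Lipschitz one modelled on the Peano curve, and deduced a theorem on loss of regularity. The full proofs are in \cite{acm2,acm3}. Yao and Zlato\v s \cite{yz} treated general data, at the optimal rate for a range of $p$.
\item[(b)] \emph{Hyperbolic maps.} Time-periodic exponential mixers were found by Elgindi and Zlato\v s \cite{ez} in Sobolev classes, and by Elgindi, Liss and Mattingly \cite{elm} in the Lipschitz class.
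\item[(c)] \emph{Random flows.} Mixing follows from geometric ergodicity of the motion of two points \cite{dkk,bbps}. Using Furstenberg's criterion and Harris' theorem, Blumenthal, Coti Zelati and Gvalani \cite{bcg} established this for Pierrehumbert's randomly translated sine shears \cite{pie}, and so obtained smooth exponential mixers. See \cite{coop} for random durations and \cite{cfin} for sawtooth-like profiles. Blumenthal and Cooperman \cite{bc} recently gave a self-contained proof for shears of large amplitude, based on quantitative estimates in $H^{-s}$ for small $s$.
\item[(d)] \emph{White noise.} For velocities that are white in time, and hence not admissible here, Luo, Tang and Zhao \cite{ltz} proved mixing by showing that the $\ell^q$ norms, $q>1$, of the expected energy spectrum decay.
\end{itemize}

In this note we give short and complete proofs of the theorems of \cite{acm}. Section~\ref{s:random} contains the main one: both mixing scales decay exponentially under a velocity field that is bounded in $W^{s,p}$ for all $s\ge0$ and $1\le p\le\infty$, and in particular is uniformly Lipschitz. The initial datum is arbitrary. The only tools are Parseval's identity and the Cauchy--Schwarz inequality. We need no geometric building block, Lyapunov exponent, ergodic theorem or oscillatory integral, and no parameter has to be taken large. Section~\ref{s:finite} gives mixing in finite time for $s<1$, and Section~\ref{s:loss} gives the loss of regularity. Unlike those of \cite{acm}, our exponential mixers are not explicit, self-similar or compactly supported. The theorems do not require these properties.

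The random shears come from (c), and the quantity we estimate is the $\ell^2$ norm of the expected spectrum, as in (d). The inequality that makes it decay (Lemma~\ref{l:margulis}) is a version of the one of Margulis \cite{mar} and Gabber--Galil \cite{gg}. The step that appears to be new is the comparison between the two settings in Lemma~\ref{l:gap}.

\section{Correlation analysis in a random construction}\label{s:random}

Fix a smooth, odd, $1$-periodic function $f$ with
\[
f(y)=3y\qquad\text{for }|y|\le 3/8 ,
\]
and a nonnegative $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. For $j\in\{1,2\}$ write $j'=3-j$. Let $w_0,w_1,\dots$ be independent copies of the random shear
\[
w(x)=\sigma f(x_{j'}-\omega)\,e_j ,
\]
where $j\in\{1,2\}$, $\sigma\in\{\pm1\}$ and $\omega\in\T$ are independent and uniformly distributed. Set
\[
u(t,x)=\eta(t-n)\,w_n(x)\qquad\text{for } n\le t\le n+1 .
\]
Every realization of $u$ is smooth and divergence-free, and each of its derivatives is bounded by a deterministic constant. Given a mean-zero $\bar\rho\in L^2(\T^2)$, the functions $\rho_n=\rho(n)$ satisfy $\rho_{n+1}(x)=\rho_n(x-w_n(x))$. In this section $C$ denotes constants that depend only on $f$.

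We follow the mean correlation
\[
G_n(z)=\E\int_{\T^2}\rho_n(x)\,\rho_n(x+z)\,dx .
\]
This function is continuous, $|G_n|\le\|\bar\rho\|_{L^2}^2$, and $\hat G_n(k)=\E|\hat\rho_n(k)|^2$. In particular $G_n$ has zero mean.

Suppose that $w_n$ has parameters $j,\sigma,\omega$. The substitution $x\mapsto x+w_n(x)$ preserves the measure and the coordinate $x_{j'}$, and it gives
\[
\int\rho_{n+1}(x)\rho_{n+1}(x+z)\,dx
=\int\rho_n(x)\,\rho_n\big(x+\Psi_{j,\sigma,\,x_{j'}-\omega}(z)\big)\,dx ,
\]
where
\[
\Psi_{j,\sigma,y}(z)=z-\sigma\,[f(y+z_{j'})-f(y)]\,e_j .
\]
For each $x$, the variable $y=x_{j'}-\omega$ is uniform on $\T$ and independent of $(\rho_n,j,\sigma)$. Taking expectations, we obtain
\begin{equation}\label{e:P}
G_{n+1}=PG_n,\qquad\text{where}\quad PG(z)=\frac14\sum_{j,\sigma}\int_\T G\big(\Psi_{j,\sigma,y}(z)\big)\,dy .
\end{equation}

We compare the maps $\Psi_{j,\sigma,y}$ with the four linear automorphisms $M_{j,\sigma}z=z-3\sigma z_{j'}e_j$ of $\T^2$. These form the set
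\[
\M=\left\{\begin{pmatrix}1&\pm3\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\\pm3&1\end{pmatrix}\right\},
\qquad\text{and we put}\quad SG=\sum_{M\in\M}G\circ M .
\]
The trivial bound for the norm of $S$ on $L^2$ is $4$. The next lemma improves on it by the weighting argument of Boppana presented in \cite[Section~8]{hlw}.

\begin{lemma}\label{l:margulis}
If $G\in L^2(\T^2)$ has zero mean, then $\|SG\|_{L^2}\le\frac{23}{6}\|G\|_{L^2}$.
\end{lemma}

\begin{proof}
Since $\M$ is closed under inversion and transposition, $\widehat{SG}(k)=\sum_{M}\hat G(Mk)$. Let $\alpha(k,l)$ be $2/3$, $1$ or $3/2$ according as $|l|>|k|$, $|l|=|k|$ or $|l|<|k|$. Then $\alpha(k,l)\alpha(l,k)=1$.

Let $k=(a,b)\neq0$, and assume by symmetry that $|a|\ge|b|$. Both vectors $(a,b\pm3a)$ are strictly longer than $k$, and at least one of the vectors $(a\pm3b,b)$ is not shorter than $k$. Hence
\[
\sum_M\alpha(k,Mk)\le\frac23+\frac23+1+\frac32=\frac{23}6 .
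\]
By Cauchy--Schwarz, followed by the substitution $l=Mk$,
\begin{align*}
\sum_{k\ne0}\Big|\sum_M\hat G(Mk)\Big|^2
&\le\frac{23}6\sum_{k\ne0}\sum_M\alpha(Mk,k)\,|\hat G(Mk)|^2\\
&=\frac{23}6\sum_{l\ne0}|\hat G(l)|^2\sum_M\alpha(l,M^{-1}l)
\le\Big(\frac{23}6\Big)^2\|G\|_{L^2}^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:gap}
If $G\in C(\T^2)$ is real and has zero mean, then $\|PG\|_{L^2}\le\gamma\|G\|_{L^2}$ with $\gamma=\frac{95}{96}$.
\end{lemma}

\begin{proof}
Fix $z,j,\sigma$, and represent $z_{j'}$ by a number in $[-\frac12,\frac12]$. The $y$ for which both $y$ and $y+z_{j'}$ lie in $[-\frac38,\frac38]$ form an interval of length at least $\frac14$. For these $y$ we have $\Psi_{j,\sigma,y}(z)=M_{j,\sigma}z$. Therefore the operator
\[
R=P-\tfrac1{16}S
\]
maps nonnegative functions to nonnegative functions.

Clearly $R1=\frac34$. All the maps $\Psi_{j,\sigma,y}$ and $M_{j,\sigma}$ are shears and preserve Lebesgue measure, so $\int RH=\frac34\int H$ for every $H\in C(\T^2)$. Cauchy--Schwarz for the positive functional $H\mapsto RH(z)$ gives $(RG)^2\le\frac34R(G^2)$ pointwise. Integrating, we get $\|RG\|_{L^2}\le\frac34\|G\|_{L^2}$. By Lemma~\ref{l:margulis},
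\[
\|PG\|_{L^2}\le\Big(\frac1{16}\cdot\frac{23}6+\frac34\Big)\|G\|_{L^2}=\frac{95}{96}\,\|G\|_{L^2}.\qedhere
\]
\end{proof}

Since $\sum_{k\ne0}|k|^{-4}<\infty$, Cauchy--Schwarz, \eqref{e:P} and Lemma~\ref{l:gap} yield
\begin{equation}\label{e:mean}
\E\|\rho_n\|_\Hm^2=\sum_{k\ne0}\frac{\hat G_n(k)}{4\pi^2|k|^2}\le C\|G_n\|_{L^2}\le C\gamma^n\|\bar\rho\|_{L^2}^2 .
\end{equation}
Thus $\sum_n\gamma^{-n/2}\|\rho_n\|_\Hm^2$ has expectation at most $C\|\bar\rho\|_{L^2}^2$. We fix a realization for which this sum does not exceed its expectation. Then
\[
\|\rho_n\|_\Hm\le C\gamma^{n/4}\|\bar\rho\|_{L^2}\qquad\text{for all }n\ge0 .
\]
For $n\le t\le n+1$ we have $\int\rho(t)\varphi=\int\rho_n\,(\varphi\circ\Phi)$, where $\Phi=\mathrm{id}+aw_n$ for some $a\in[0,1]$. Since $\|\nabla(\varphi\circ\Phi)\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$, it follows that $\|\rho(t)\|_\Hm\le C\|\rho_n\|_\Hm$.

A standard cutoff argument transfers the decay to the geometric scale.

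\begin{lemma}\label{l:geom}
If $\rho$ has zero mean and values $\pm1$, then $\varepsilon(\rho)\le\frac{8}{1-2\kappa}\|\rho\|_\Hm^{1/2}$.
\end{lemma}

\begin{proof}
Put $\delta=(1-2\kappa)/4$ and $r=\delta^{-1}\|\rho\|_\Hm^{1/2}$. We must show that $\varepsilon(\rho)\le2r$. A ball of radius $1$ is the whole torus, so $\varepsilon(\rho)\le1$ and we may assume $r<1/2$. Given $x$, let $0\le\varphi\le1$ equal $1$ on $B_{(1-\delta)r}(x)$ and vanish outside $B_r(x)$, with $|\nabla\varphi|\le1/(\delta r)$. Then $\|\nabla\varphi\|_{L^2}\le\sqrt\pi/\delta$, and
\[
\Big|\int_{B_r(x)}\rho\,\Big|\le2\delta\pi r^2+\frac{\sqrt\pi}{\delta}\|\rho\|_\Hm\le4\delta\pi r^2=(1-2\kappa)\,\pi r^2 .
\]
So $\{\rho=1\}$ fills a fraction between $\kappa$ and $1-\kappa$ of $B_r(x)$, and $\varepsilon(\rho)\le r$.
\end{proof}

This completes the proof of the main result, with $c=\frac14\log\frac{96}{95}$.

\begin{theorem}\label{t:main}
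There are constants $C,c>0$ with the following property. For every mean-zero $\bar\rho\in L^2(\T^2)$ there is a divergence-free field $u\in C^\infty([0,\infty)\times\T^2)$ such that:
\begin{itemize}
\item[(i)] $u$ is bounded in $W^{s,p}(\T^2)$, uniformly in time, for all $s\ge0$ and $1\le p\le\infty$;
\item[(ii)] the solution of \eqref{e:cont} satisfies $\|\rho(t)\|_\Hm\le Ce^{-ct}\|\bar\rho\|_{L^2}$ for all $t\ge0$;
\item[(iii)] if $\bar\rho$ has values $\pm1$, then $\varepsilon(\rho(t))\le\frac{C}{1-2\kappa}\,e^{-ct/2}$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}
A single field works for all regular data, as in \cite{bcg}. Let $T_n\bar\rho=\rho_n$ and $\phi_k(x)=e^{2\pi ik\cdot x}$. By \eqref{e:mean}, applied to the real and imaginary parts of $\phi_k$, the sum
\[
D=\sum_n\sum_{k\ne0}\gamma^{-n/2}|k|^{-4}\|T_n\phi_k\|_\Hm^2
\]
is almost surely finite. Cauchy--Schwarz then gives $\|T_n\bar\rho\|_\Hm\le D^{1/2}\gamma^{n/4}\|\bar\rho\|_{\dot H^2}$ for every mean-zero $\bar\rho\in H^2$.
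\end{remark}

\section{A construction in finite time}\label{s:finite}

Theorem~\ref{t:main} covers the cases $s=1$ and $s>1$ of \cite{acm}, and in the second case it improves the polynomial bound to an exponential one. For $s<1$ we smooth a cascade of discontinuous shears. Cascades of this type go back to \cite{depauw,bressan}, and the idea of smoothing them is used in \cite{ccs}.

For $n\ge2$ let $\delta_n=n^{-2}$. Choose a smooth $1$-periodic function $g_n$ with $g_n(y)=y$ for $|y|\le(1-\delta_n)/2$, and with $|g_n|\le1$ and $|g_n'|\le Cn^2$. Thus $g_n(y)\equiv y$ modulo $1$, except on a subset of $\T$ of measure at most $\delta_n$. Let $h(y)=\operatorname{sign}\sin2\pi y$, and consider the stripes
\[
h_n(x)=h(2^nx_1)\quad\text{for $n$ even},\qquad h_n(x)=h(2^nx_2)\quad\text{for $n$ odd}.
\]
For even $n$, let $F_n(x)=x'$ be the composition of two shears given by
\[
x_1'=x_1-2^{-n}g_n(2^{n+1}x_2),\qquad x_2'=x_2+2^{-n-1}g_n(2^nx_1').
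\]
For odd $n$, exchange the two coordinates. When $n$ is even, outside a set of measure at most $2\delta_n$ we have
\[
2^{n+1}x_2'\equiv2^{n+1}x_2+2^nx_1'\equiv2^nx_1\pmod 1 ,
\]
and symmetrically when $n$ is odd. Hence
\begin{equation}\label{e:stripes}
\|h_{n+1}\circ F_n-h_n\|_{L^1}\le4\delta_n .
\end{equation}

Put $t_2=0$, $t_{n+1}=t_n+2\delta_n$ and $T=\lim t_n<\infty$. On $[t_n,t_{n+1})$ let $u$ perform the two shears of $F_n$ at constant speed, each in time $\delta_n$. There $|u|\le n^22^{-n}$ and $|\nabla u|\le Cn^4$, so
\[
\|u(t)\|_{C^r}\le Cn^42^{-(1-r)n}\qquad\text{for }0<r<1 .
\]
Thus $u$ is bounded in $C^r$ for every $r<1$, and hence in $W^{s,p}$ for all $s<1$ and all $p$.

Let $\Phi_n$ be the flow of $u$ from time $0$ to time $t_n$, so that $\Phi_{n+1}=F_n\circ\Phi_n$. By \eqref{e:stripes}, $h_n\circ\Phi_n$ converges in $L^1$ to a function $\bar\rho$, which has zero mean and values $\pm1$. The solution with this datum satisfies
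\[
\|\rho(t_n)-h_n\|_{L^1}=\|\bar\rho-h_n\circ\Phi_n\|_{L^1}\le4\sum_{m\ge n}\delta_m\longrightarrow0 .
\]
These functions are uniformly bounded, so the convergence also holds in $L^2$. Since $\|h_n\|_\Hm\le2^{-n}$, we get $\|\rho(t_n)\|_\Hm\to0$. Finally, \eqref{e:cont} gives $\|\rho(t)-\rho(t_n)\|_\Hm\le\|u\|_{L^\infty}|t-t_n|$. Together with Lemma~\ref{l:geom}, this proves the following.

\begin{theorem}\label{t:finite}
There are a time $T<\infty$, a divergence-free field $u$ on $[0,T)\times\T^2$, and a mean-zero solution $\rho$ of \eqref{e:cont} with values $\pm1$, such that:
\begin{itemize}
\item[(i)] $u$ is bounded in $W^{s,p}(\T^2)$, uniformly in time, for all $0\le s<1$ and $1\le p\le\infty$;
\item[(ii)] $\|\rho(t)\|_\Hm$ and $\varepsilon(\rho(t))$ both tend to $0$ as $t\to T$.
\end{itemize}
\end{theorem}

\section{Instantaneous loss of regularity}\label{s:loss}

We now work in $\R^d$, $d\ge2$. Following \cite{acm,acm3}, we place accelerated copies of a mixer in disjoint regions that shrink to a point. (Periodic shears were used for a related purpose in \cite{ceim}, to destroy $H^1$ regularity.) We can do without a compactly supported mixer: a periodic one may be cut off so far from the scalar that the cutoff is not felt for a long time. Constants may now depend on $d$, but not on $n$ or $t$.

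Take $u$ and $\rho$ from Section~\ref{s:random} with $\bar\rho=\sin2\pi x_1$, and regard them as $\Z^d$-periodic and independent of $x_3,\dots,x_d$. Since $f$ has zero mean,
\[
u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)
\]
for a smooth periodic $\psi$ that is bounded together with its derivatives. By Theorem~\ref{t:main}, $\rho=\dv F$, where $F=\nabla\Delta^{-1}\rho$ is periodic and $\|F(t)\|_{L^2(\T^d)}\le Ce^{-ct}$.

Fix $\chi,\varphi\in C_c^\infty(B_1(0))$ with $\chi=1$ on $B_{1/2}(0)$ and $\int\varphi\bar\rho=1$. For $n\ge4$ set
\[
y_n=2^{-n}e_1,\qquad r_n=2^{-n-2},\qquad\lambda_n=4^{-n},\qquad\chi_n(x)=\chi\Big(\frac{x-y_n}{r_n}\Big).
\]
The balls $D_n=B_{r_n}(y_n)$ are disjoint, lie in $[-\frac12,\frac12]^d$, and accumulate only at the origin. Define
\[
v_n(t,x)=n^3\lambda_n^2\,\nabla^\perp\Big[\chi_n(x)\,\psi\Big(n^3t,\frac x{\lambda_n}\Big)\Big],
\qquad
\bar\theta_n(x)=e^{-n^2}\varphi\Big(\frac{x-y_n}{\lambda_n}\Big).
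\]
Since $\lambda_n\le r_n/4$, both are supported in $D_n$, and
\begin{equation}\label{e:vn}
|v_n|\le Cn^3\lambda_n,\qquad|\nabla v_n|\le Cn^3 .
\end{equation}
Let $\theta_n$ solve the continuity equation with field $v_n$ and datum $\bar\theta_n$. It is smooth, supported in $D_n$, and bounded by $Ce^{-n^2}$.

Put $v=\sum_nv_n$ and $\theta=\sum_n\theta_n$. Both series converge uniformly and are locally finite away from the origin. Because $v=v_n$ on $D_n$, the function $\theta$ is a bounded weak solution of the continuity equation with the divergence-free field $v$. The bounds
\[
\|v_n(t)\|_{W^{1,p}}\le Cn^3r_n^{d/p},\qquad\|\bar\theta_n\|_{C^m}\le C_m\,e^{-n^2}4^{mn}
\]
are summable in $n$ for every $p<\infty$ and every $m$. So $v$ is bounded in $W^{1,p}$ uniformly in time, and $\theta(0)\in C_c^\infty(\R^d)$.

It remains to show that $\theta(t)\notin\dot H^s$ for $t>0$ and $s>0$. As $\theta(t)\in L^2$, it is enough to show that $\theta(t)\notin H^s$ for $0<s\le1$. Fix such $t$ and $s$.

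By \eqref{e:vn}, up to time $t$ the support of $\theta_n$ stays within distance $\lambda_n(1+Cn^3t)$ of $y_n$. For all large $n$ this distance is less than $r_n/2$. In $B_{r_n/2}(y_n)$ the field $v_n$ equals $n^3\lambda_nu(n^3\,\cdot\,,\cdot/\lambda_n)$, which transports the function $\rho^{(n)}=\rho(n^3\,\cdot\,,\cdot/\lambda_n)$. Hence $\int\theta_n\rho^{(n)}$ is constant on $[0,t]$. Set $\xi_n=\chi_n\rho^{(n)}(t)$. Since $y_n/\lambda_n\in\Z^d$, we obtain for all large $n$
\begin{equation}\label{e:pair}
\int\theta(t)\,\xi_n=\int\theta_n(t)\,\rho^{(n)}(t)=\int\bar\theta_n\,\rho^{(n)}(0)=e^{-n^2}\lambda_n^d .
\end{equation}

On the other hand, $\|\xi_n\|_{L^2}\le C$, and for every $\zeta\in H^1(\R^d)$
\[
\Big|\int\xi_n\zeta\,\Big|=\lambda_n\Big|\int F\Big(n^3t,\frac x{\lambda_n}\Big)\cdot\nabla(\chi_n\zeta)\,dx\Big|\le Ce^{-cn^3t}\|\zeta\|_{H^1}.
\]
Here we used that $\lambda_n|\nabla\chi_n|\le C$, that $D_n$ lies in a unit cube, and that $1/\lambda_n$ is an integer. Interpolating between $L^2$ and $H^{-1}$ gives $\|\xi_n\|_{H^{-s}}\le Ce^{-csn^3t}$. If $\theta(t)$ were in $H^s$, then \eqref{e:pair} would imply
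\[
e^{-n^2}4^{-dn}\le Ce^{-csn^3t}\,\|\theta(t)\|_{H^s}
\]
for all large $n$, which is impossible. We have proved the last theorem of \cite{acm}.

\begin{theorem}\label{t:loss}
For every $d\ge2$ there are a divergence-free field $v$ and a bounded solution $\theta$ of $\partial_t\theta+\dv(v\theta)=0$ on $[0,\infty)\times\R^d$ such that:
\begin{itemize}
\item[(i)] for every $1\le p<\infty$, $v$ is bounded in $W^{1,p}(\R^d)$ uniformly in time;
\item[(ii)] $\theta(0)\in C_c^\infty(\R^d)$;
\item[(iii)] $\theta(t)\notin\dot H^s(\R^d)$ whenever $t>0$ and $s>0$;
\item[(iv)] $v$ and $\theta$ vanish for $x$ outside a fixed compact set, and are smooth for $x\neq0$.
\end{itemize}
\end{theorem}

\end{document}
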